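\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\0}{\mathsf{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Lorenz attractor in bimolecular mass-action networks\\ on three species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether three chemical species, reacting at most two at a time under mass-action kinetics, can produce the Lorenz attractor. Previous chemical versions of the Lorenz equations use reactions of order at least three, or additional species. We show that neither is needed. No affine change of variables turns the Lorenz equations into a mass-action system. Nevertheless, a single bimolecular network with three species and nine reactions reproduces them, after an affine change of variables, with arbitrarily small error in the coefficients. This network therefore has the Lorenz attractor for an open set of rate constants. Using the Shimizu--Morioka equations, we also find Lorenz attractors in three-species networks with eight bimolecular reactions, with six quadratic, trimolecular reactions, and with five quadratic reactions. Five is the least number of reactions for which a three-species network can have a Lorenz attractor together with three positive nondegenerate equilibria.
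\end{abstract}

\section{Introduction}

The subject of this paper is the chemical realisation of the Lorenz equations \cite{lorenz}
\begin{equation}\label{eq:lorenz}
\dot\xi_1=\sigma(\xi_2-\xi_1),\qquad \dot\xi_2=\rho\xi_1-\xi_2-\xi_1\xi_3,\qquad \dot\xi_3=\xi_1\xi_2-\beta\xi_3 .
\end{equation}
These are three quadratic differential equations, as are the mass-action equations of three species which react at most two at a time. However, \eqref{eq:lorenz} is not a mass-action system, because the term $-\xi_1\xi_3$ removes the second species even when none of it is present. The problem is to repair this, keeping the attractor, without increasing either the dimension or the degree.

We solve this problem, and the solution is bimolecular in its products as well as its reactants. We prove that \eqref{eq:lorenz} is never affinely equivalent to a mass-action system (Theorem~\ref{thm:exact}). On the other hand, whenever $0<\beta<2\sigma$, an arbitrarily small change of its coefficients makes it affinely equivalent to the mass-action system of one fixed bimolecular network with three species and nine reactions (Theorem~\ref{thm:nine}). By Tucker's theorem \cite{tucker}, this network has the Lorenz attractor for an open set of rate constants (Corollary~\ref{cor:nine}). Neither the number of species nor the molecularity can be lowered, as planar systems and linear systems are not chaotic.

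The problem has been studied for forty years. T\'oth and H\'ars \cite{toth:hars} showed that no orthogonal transformation turns \eqref{eq:lorenz} into a mass-action system, and Halmschlager, Szenthe and T\'oth \cite{hst} approached such statements through polynomial invariants. Chemical models of the Lorenz equations were proposed by Samardzija, Greller and Wasserman \cite{samardzija} and by Poland \cite{poland}. Susits and T\'oth \cite{susits:toth} obtained rigorous examples of chemical chaos by transforming known chaotic equations. The closest result to ours is due to Plesa \cite[Section 5.2]{plesa:mapping}, who combined a small perturbation of \eqref{eq:lorenz} with a large translation to obtain a three-species network with the Lorenz attractor. His system is cubic. Reactions of higher order can be approximated by bimolecular ones \cite{wilhelm}, but this introduces new species.

Chaos of other kinds has long been observed in three-species quadratic systems \cite{act,willamowski:rossler}. More recently, Plesa \cite{plesa:chaos} constructed quadratic examples from chaotic equations having a single quadratic monomial, under a robustness assumption; his two-winged example is again cubic. Plesa and Sprott \cite{plesa:sprott} detected chaos numerically in twenty small quadratic networks. They report that all of these attractors appear to have one wing, and they leave rigorous proofs open. What distinguishes the Lorenz attractor is that it provably survives every small perturbation, with no windows of stable periodic behaviour. We know of no earlier three-species quadratic network for which an attractor with this property has been established.

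It is natural to ask next how few reactions will do. Here we use the Shimizu--Morioka equations, whose Lorenz attractor was established by Capi\'nski, Turaev and Zgliczy\'nski \cite{ctz}. We obtain a bimolecular network with eight reactions and a quadratic, trimolecular network with six (Theorem~\ref{thm:six}). If product complexes may be large, five quadratic reactions suffice (Theorem~\ref{thm:five}). Four reactions cannot reproduce either the Lorenz or the Shimizu--Morioka equations, whatever their molecularity (Theorem~\ref{thm:four}).

Our constructions follow one pattern. The rate constants of a network can be used to multiply each of its differential equations by an arbitrary positive number, which leaves the equilibria in place \cite{bbh}. We use this freedom to separate time scales, and then magnify a small neighbourhood of one point at different rates in three directions. Such rescalings are familiar from the work of Shilnikov, Shilnikov and Turaev \cite{sst} on Lorenz attractors near triply degenerate equilibria. Our task is to find reactions for which every unwanted term disappears in the limit. The theorems we quote from \cite{tucker} and \cite{ctz} are computer-assisted, but our own arguments consist of polynomial identities which can be checked by hand.

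Section~\ref{sec:prelim} fixes terminology and states the results we quote. Section~\ref{sec:lorenz} treats the Lorenz equations, and Section~\ref{sec:fewer} reduces the number of reactions. Some remaining questions appear in Section~\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

We write $\R^n_+$ for the positive orthant and $\circ$ for the entrywise product. For a matrix $A$ with $n$ columns and $x\in\R^n_+$, the vector $x^A$ has entries $\prod_i x_i^{A_{j,i}}$.

All our networks have three species $\X,\Y,\Z$, with concentrations $x,y,z$. A \emph{complex} is a combination of the species with nonnegative integer coefficients, and its \emph{molecularity} is the sum of these coefficients. A \emph{reaction} converts a reactant complex into a different product complex. A network is \emph{quadratic} if each reactant complex has molecularity at most two. It is \emph{bimolecular} (resp., \emph{trimolecular}) if every reactant and product complex has molecularity at most two (resp., three).

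Given a network with $m$ reactions, let the $j$th row of the matrix $A$ list the coefficients of the $j$th reactant complex, and let the $j$th column of the matrix $\Gamma$ be the net change caused by the $j$th reaction. The \emph{rank} of the network is the rank of $\Gamma$. With rate constants $\kappa\in\R^m_+$, the \emph{mass-action system} for $\mathbf x=(x,y,z)$ is
\[
\dot{\mathbf x}=\Gamma(\kappa\circ \mathbf x^A).
\]
Its right-hand side is \emph{kinetic} \cite{hars:toth}: in the $i$th component, each monomial not involving the $i$th variable has a nonnegative coefficient. A kinetic vector field leaves the nonnegative orthant forward invariant. We call an equilibrium of a vector field on $\R^3$ \emph{nondegenerate} if the Jacobian matrix there is nonsingular.

\subsection{Rescaling the concentrations}

The following observation underlies the natural coordinates of Banaji, Boros and Hofbauer \cite[Sections 2.2 and 2.5]{bbh}. The entries of $d$ play the role of their \emph{outer parameters}.

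\begin{lemma}\label{lem:scale}
Let $d\in\R^3_+$ and $\varphi\in\R^m_+$ be arbitrary. For the rate constants $\kappa=\varphi\circ d^A$, the scaled concentrations $\mathbf X=(X,Y,Z):=d\circ\mathbf x$ satisfy
\[
\dot{\mathbf X}=d\circ\Gamma(\varphi\circ\mathbf X^A).
\]
\end{lemma}
\begin{proof}
We have $\dot{\mathbf X}=d\circ\dot{\mathbf x}$ and $\kappa\circ\mathbf x^A=\varphi\circ(d\circ\mathbf x)^A=\varphi\circ\mathbf X^A$.
\end{proof}

\subsection{Lorenz attractors}

By a \emph{Lorenz attractor} we mean an attractor described by the geometric model of Afraimovich, Bykov and Shilnikov \cite{abs} and Guckenheimer and Williams \cite{gw}. It lies in a compact trapping region and contains a saddle with a one-dimensional unstable manifold. The stable manifold of the saddle cuts a cross-section in two, and the return map to this section satisfies uniform conditions of expansion and contraction. In particular, the trapping region contains no stable periodic orbit. The notion does not depend on the coordinates, and no symmetry is assumed.

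Besides \eqref{eq:lorenz}, we use the Shimizu--Morioka equations \cite{shimizu:morioka}
\begin{equation}\label{eq:SM}
\dot\xi_1=\xi_2,\qquad \dot\xi_2=\xi_1-\lambda\xi_2-\xi_1\xi_3,\qquad \dot\xi_3=\xi_1^2-\alpha\xi_3 .
\end{equation}
We need only the following facts about Lorenz attractors.

\begin{theorem}[Tucker \cite{tucker}; Capi\'nski, Turaev and Zgliczy\'nski \cite{ctz}]\label{thm:known}\mbox{}
\begin{enumerate}[(a)]
\item System \eqref{eq:lorenz} has a Lorenz attractor for $(\sigma,\rho,\beta)=(10,28,8/3)$.
\item System \eqref{eq:SM} has a Lorenz attractor for all $(\alpha,\lambda)$ in an open set whose closure contains a point $(\alpha_0,\lambda_0)\approx(0.606,1.045)$. In particular, it has one for some rational $\alpha,\lambda$ with $0<\alpha<\lambda$.
\end{enumerate}
In both cases the attractor is robust: there is a compact set $U$ such that every quadratic vector field whose coefficients are close enough to those of the given system has a Lorenz attractor in $U$.
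\end{theorem}

The last assertion expresses the persistence of the conditions of the geometric model under small smooth perturbations \cite{abs,gw}.

Both systems have three nondegenerate equilibria. For \eqref{eq:lorenz} with $\sigma,\beta>0$ and $\rho>1$, the Jacobian determinant is $\sigma\beta(\rho-1)$ at the origin and $-2\sigma\beta(\rho-1)$ at the other two. For \eqref{eq:SM} with $\alpha>0$, it is $\alpha$ at the origin and $-2\alpha$ at $(\pm\sqrt\alpha,0,1)$.

\subsection{Limits of mass-action systems}

Under an affine bijection $\mathbf x=\Phi(\xi)=L\xi+\mathbf x_0$, a vector field $f$ becomes
\[
(\Phi^*f)(\xi):=L^{-1}f(L\xi+\mathbf x_0).
\]
Let $\mathcal N$ be a class of networks, possibly consisting of a single network. We say that a vector field $F$ is a \emph{limit} of $\mathcal N$ if there are mass-action vector fields $f_j$ of networks in $\mathcal N$, and affine bijections $\Phi_j$, such that
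\begin{enumerate}[(i)]
\item $\Phi_j^*f_j\to F$ in the $C^1$ sense on compact sets, and
\item each compact subset of $\R^3$ is mapped into $\R^3_+$ by $\Phi_j$ for all large $j$.
\end{enumerate}
For quadratic vector fields, (i) just says that the coefficients converge.

\begin{lemma}\label{lem:transfer}
Let $F$ be a limit of $\mathcal N$.
\begin{enumerate}[(a)]
\item If $F$ has three nondegenerate equilibria, then some network in $\mathcal N$ has three positive nondegenerate equilibria for some rate constants.
\item Suppose that $\mathcal N$ consists of quadratic networks and that $F$ is one of the systems in Theorem~\ref{thm:known}. Then some network in $\mathcal N$ has a Lorenz attractor in $\R^3_+$, and three positive nondegenerate equilibria, for all rate constants in a nonempty open set.
\end{enumerate}
\end{lemma}
\begin{proof}
By (i), nondegenerate equilibria of $F$ continue to nearby nondegenerate equilibria of $\Phi_j^*f_j$ for large $j$. Their images under $\Phi_j$ are positive by (ii). This proves (a). In case (b), take $j$ so large that, in addition, $\Phi_j(U)\subseteq\R^3_+$ and $\Phi_j^*f_j$ lies in the interior of the set of vector fields allowed by Theorem~\ref{thm:known}. With $\Phi_j$ held fixed, the coefficients of $\Phi_j^*f_j$ depend continuously on the rate constants. Hence the attractor and the equilibria persist for all nearby rate constants.
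\end{proof}

\section{The Lorenz equations}\label{sec:lorenz}

In Section~\ref{sec:exact} we show that an exact affine realisation of \eqref{eq:lorenz} is impossible. In Section~\ref{sec:nine} we show that an arbitrarily accurate one exists.

\subsection{Exact realisations}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Let $F$ be the vector field \eqref{eq:lorenz}, with any real parameters. There is no kinetic vector field $f$, affine bijection $\Phi$ and real number $\tau\neq0$ such that $\Phi^*f=\tau F$.
\end{theorem}
\begin{proof}
Suppose otherwise, and let $L$ be the linear part of $\Phi$. Then $f$ has degree two, and its homogeneous quadratic part $f_2$ is also kinetic. Comparing quadratic parts gives
\[
L^{-1}f_2(L\xi)=\tau\,(0,\,-\xi_1\xi_3,\,\xi_1\xi_2).
\]
So this vector field leaves the cone $C:=L^{-1}\R^3_{\geq0}$ forward invariant. Its flow rotates each plane $\xi_1=t$ about the $\xi_1$-axis with angular velocity $\tau t$.

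As $C$ has interior points, there is some $t\neq0$ for which the section $C\cap\{\xi_1=t\}$ has nonempty interior in its plane. This section is closed, convex and invariant under all rotations, so it is a disc or the whole plane. It is not a disc, because it is defined by three linear inequalities. It is not the whole plane, because $C$ contains no line.
\end{proof}

\subsection{A bimolecular network}\label{sec:nine}

Consider the following network, with the reactions numbered as shown.
\begin{equation}\label{eq:nine}
\begin{array}{lll}
\X\overset{1}{\longrightarrow}2\X\qquad & \X+\Z\overset{2}{\longrightarrow}\Z\qquad & \Y+\Z\overset{3}{\longrightarrow}2\Y\\[3pt]
\Y\overset{4}{\longrightarrow}\0 & \X+\Z\overset{5}{\longrightarrow}\X & 2\X\overset{6}{\longrightarrow}\X+\Z\\[3pt]
\X+\Y\overset{7}{\longrightarrow}\Y+\Z\qquad & \0\overset{8}{\longrightarrow}\X+\Z & 2\X\overset{9}{\longrightarrow}\X+\Y
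\end{array}
\end{equation}

\begin{theorem}\label{thm:nine}
For all $\sigma,\rho,\beta$ with $0<\beta<2\sigma$, the Lorenz system \eqref{eq:lorenz} is a limit of the bimolecular network \eqref{eq:nine}.
\end{theorem}
\begin{proof}
\emph{Step 1: the rate constants.} The continuous function $\theta(2\theta+3)/(\theta^2+3\theta+3)$ vanishes at $\theta=0$ and tends to $2$ as $\theta\to\infty$. Hence there exist $\theta,q>0$ with
\[
\sigma=q(\theta^2+3\theta+3),\qquad \beta=q\theta(2\theta+3).
\]
Define
\[
h=q(\theta+2),\quad n=(\theta+1)h,\quad g=q\theta(\theta+1),\quad k=\frac{1+q}{2(\theta+1)},\quad c=\frac{\beta}{k}\bigl(\sigma\rho+q(n-1)\bigr),
\]
and note the relations
\begin{equation}\label{eq:relations}
\theta n=(\theta+2)g,\qquad \sigma=n+q,\qquad \beta=\theta h+g .
\end{equation}
For $\eps>0$, we apply Lemma~\ref{lem:scale} with $d=(h,\,\theta\eps^{-2},\,k)$ and
\begin{gather*}
\varphi_9=\frac{g\eps^2}{\theta},\qquad \varphi_2=\frac1{h\eps^2},\qquad \varphi_1=\varphi_2+\varphi_9,\qquad \varphi_4=1+\varphi_9+\frac{c\eps^4}{\theta},\\
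\varphi_3=\varphi_7=1,\qquad \varphi_5=2\theta+1,\qquad \varphi_6=\theta,\qquad \varphi_8=\theta+1 .
\end{gather*}
All of these are positive when $\eps$ is small. The scaled system is
\begin{align*}
\dot X&=h\bigl(\varphi_1X-\varphi_2XZ-(\varphi_6+\varphi_9)X^2-\varphi_7XY+\varphi_8\bigr),\\
\dot Y&=\theta\eps^{-2}\bigl(\varphi_3YZ-\varphi_4Y+\varphi_9X^2\bigr),\\
\dot Z&=k\bigl(-\varphi_3YZ-\varphi_5XZ+\varphi_6X^2+\varphi_7XY+\varphi_8\bigr).
\end{align*}

\emph{Step 2: coordinates centred at $(1,1,1)$.} Put
\[
a=X-1,\qquad r=\theta(X-1)+(Y-1),\qquad p=Z-1 .
\]
Expanding both sides verifies the identities
\begin{align*}
\theta X^2+XY-(\theta+1)&=Xr+(\theta+1)a,\\
\theta X^2+XY+(\theta+1)-(2\theta+1)X-Y&=ar,\\
X^2-Y&=(\theta+2)a+a^2-r,\\
Y-X&=r-(\theta+1)a .
\end{align*}
By the first two, the scaled system reads
\begin{align*}
\dot X&=-\eps^{-2}Xp-hXr-na-h\varphi_9Xa,\\
\dot Y&=\theta\eps^{-2}Yp+g(X^2-Y)-c\eps^2Y,\\
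\dot Z&=kar-k\bigl((2\theta+1)X+Y\bigr)p .
\end{align*}
We compute $\dot r=\theta\dot X+\dot Y$ using the last two identities. The terms $-\theta na$ and $(\theta+2)ga$ cancel by \eqref{eq:relations}, leaving
\[
\dot r=\theta\eps^{-2}\bigl(r-(\theta+1)a\bigr)p-(\theta hX+g)r+ga^2-c\eps^2Y-\theta h\varphi_9Xa .
\]

\emph{Step 3: magnification.} Substitute $a=\eps u$, $p=-\eps^3v$ and $r=\eps^2w$, that is,
\begin{equation}\label{eq:XYZ}
X=1+\eps u,\qquad Y=1-\theta\eps u+\eps^2w,\qquad Z=1-\eps^3v .
\end{equation}
This gives, exactly,
\begin{align*}
\dot u&=Xv-nu-\eps hXw-h\varphi_9Xu,\\
\dot v&=-kuw-k\bigl((2\theta+1)X+Y\bigr)v,\\
\dot w&=\theta\bigl((\theta+1)u-\eps w\bigr)v-(\theta hX+g)w+gu^2-cY-\eps ghXu .
\end{align*}
By \eqref{eq:XYZ} and the definition of $\varphi_9$, the right-hand sides are quadratic polynomials in $(u,v,w)$ whose coefficients are polynomials in $\eps$. At $\eps=0$, using \eqref{eq:relations} and the definitions of $k$ and $g$, we obtain
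\begin{equation}\label{eq:limit}
\dot u=v-nu,\qquad \dot v=-(1+q)v-kuw,\qquad \dot w=\theta(\theta+1)\,u\,(v+qu)-\beta w-c .
\end{equation}

\emph{Step 4: identification of the limit.} As $\sigma=n+q$, the first two equations of \eqref{eq:limit} give
\[
\dot u=(v+qu)-\sigma u,\qquad \frac{\mathrm d}{\mathrm dt}(v+qu)=-(v+qu)-\bigl(kw+q(n-1)\bigr)u .
\]
Let $s=\sqrt{k\theta(\theta+1)}$ and
\[
\xi_1=su,\qquad \xi_2=\frac s\sigma(v+qu),\qquad \xi_3=\frac k\sigma\Bigl(w+\frac c\beta\Bigr)=\rho+\frac{kw+q(n-1)}{\sigma}.
\]
The two equations above become $\dot\xi_1=\sigma(\xi_2-\xi_1)$ and $\dot\xi_2=-\xi_2-(\xi_3-\rho)\xi_1$. The last equation of \eqref{eq:limit} becomes $\dot\xi_3=\xi_1\xi_2-\beta\xi_3$. This is \eqref{eq:lorenz}.

The map $\Phi_\eps\colon\xi\mapsto(x,y,z)$ is a composition of affine bijections, and the map $\xi\mapsto(u,v,w)$ does not depend on $\eps$. So the mass-action system, written in the coordinates $\xi$, differs from \eqref{eq:lorenz} by $O(\eps)$ in each coefficient. Finally, \eqref{eq:XYZ} shows that $(X,Y,Z)\to(1,1,1)$ uniformly for $\xi$ in a compact set. Hence $\Phi_\eps$ maps this set into $\R^3_+$ once $\eps$ is small.
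\end{proof}

\begin{corollary}\label{cor:nine}
For all rate constants in a nonempty open set, the bimolecular network \eqref{eq:nine} has a Lorenz attractor in $\R^3_+$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:nine} with $(\sigma,\rho,\beta)=(10,28,8/3)$, followed by Lemma~\ref{lem:transfer}(b).
\end{proof}

\begin{remark}
Some features of this result are worth recording.
\begin{enumerate}[(a)]
\item For the classical parameters, $\theta=(\sqrt{2337}-33)/52\approx0.295$ and $q\approx2.52$.

\item The proof shows more than the existence of the attractor. Any property of the classical Lorenz flow on a compact set which persists under small smooth perturbations passes to \eqref{eq:nine}. For example, by Ara\'ujo and Melbourne \cite{araujo:melbourne}, on an open set of rate constants the attractor carries a unique physical measure, and this measure is exponentially mixing.

\item Theorems~\ref{thm:exact} and~\ref{thm:nine} together place the Lorenz equations on the boundary of the set of quadratic vector fields which are affinely equivalent to kinetic ones. The obstruction is avoided because the cone used in the proof of Theorem~\ref{thm:exact} degenerates: in the coordinates $(u,v,w)$, the directions of the $x$-axis and the $y$-axis both tend to that of the $w$-axis.

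\item We may add to \eqref{eq:nine} any further bimolecular reactions on the same species, with small rate constants, without destroying the attractor. Thus there is also a reversible bimolecular network on three species with a Lorenz attractor, and it may be taken to include inflow and outflow of every species.
\end{enumerate}
\end{remark}

\section{Networks with fewer reactions}\label{sec:fewer}

We now trade molecularity against the number of reactions, with the Shimizu--Morioka equations as the target. Table~\ref{tab:summary} collects the outcome.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l|c}
reactions & type of network & limiting system & Theorem\\ \hline
9 & bimolecular & Lorenz, $0<\beta<2\sigma$ & \ref{thm:nine}\\
8 & bimolecular & Shimizu--Morioka, $\alpha,\lambda>0$ & \ref{thm:six}\\
6 & quadratic, trimolecular & Shimizu--Morioka, $\alpha,\lambda>0$ & \ref{thm:six}\\
5 & quadratic & Shimizu--Morioka, rational $0<\alpha<\lambda$ & \ref{thm:five}\\
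at most 4 & arbitrary & neither, when there are three equilibria & \ref{thm:four}
\end{tabular}
\caption{Three-species networks and their limits. Each of the first three rows concerns one fixed network. In the fourth, two product complexes depend on the accuracy required.}
\label{tab:summary}
\end{table}

\subsection{Six and eight reactions}

Consider the quadratic, trimolecular network
\begin{equation}\label{eq:six}
\begin{array}{lll}
\X\overset{1}{\longrightarrow}2\X & \X+\Z\overset{2}{\longrightarrow}\0\qquad & 2\X\overset{3}{\longrightarrow}2\X+\Y\\[3pt]
\X+\Y\overset{4}{\longrightarrow}\X+\Z\qquad & \Y+\Z\overset{5}{\longrightarrow}\Y & \0\overset{6}{\longrightarrow}\Y+2\Z
\end{array}
\end{equation}
and the bimolecular network
\begin{equation}\label{eq:eight}
\begin{array}{llll}
\X\overset{1}{\longrightarrow}2\X & \X+\Z\overset{2}{\longrightarrow}\Z\qquad & \X+\Z\overset{3}{\longrightarrow}\X\qquad & 2\X\overset{4}{\longrightarrow}\X+\Y\\[3pt]
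\X+\Y\overset{5}{\longrightarrow}\X+\Z\qquad & \Y+\Z\overset{6}{\longrightarrow}\Y & \0\overset{7}{\longrightarrow}\Y & \0\overset{8}{\longrightarrow}\Z\,.
\end{array}
\end{equation}

\begin{theorem}\label{thm:six}
For all $\alpha,\lambda>0$, system \eqref{eq:SM} is a limit of network \eqref{eq:six}, and also of network \eqref{eq:eight}. Each of these networks has a Lorenz attractor in $\R^3_+$ for all rate constants in a nonempty open set.
\end{theorem}
\begin{proof}
Let $c=4/\lambda$, and let $\eps>0$ be small. For \eqref{eq:six}, apply Lemma~\ref{lem:scale} with
\[
d=\Bigl(\frac1{2\eps^2},\,\frac\alpha2,\,\frac\lambda4\Bigr),\qquad \varphi=(2,\,2,\,1-c\eps^2,\,2,\,2,\,1).
\]
The scaled system is
\begin{align*}
\dot X&=-\eps^{-2}X(Z-1),\\
\dot Y&=\tfrac\alpha2\bigl((1-c\eps^2)X^2-2XY+1\bigr)=\tfrac\alpha2\bigl((X-1)^2-2X(Y-1)-c\eps^2X^2\bigr),\\
\dot Z&=\tfrac\lambda2\bigl(XY-XZ-YZ+1\bigr)=\tfrac\lambda2\bigl((X-1)(Y-1)-(X+Y)(Z-1)\bigr).
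\end{align*}
The substitution $X=1+\eps u$, $Y=1+\eps^2w$, $Z=1-\eps^3v$ turns this into
\[
\dot u=Xv,\qquad \dot v=-\tfrac\lambda2\bigl(uw+(X+Y)v\bigr),\qquad \dot w=\tfrac\alpha2\bigl(u^2-2Xw-cX^2\bigr).
\]
As $\eps\to0$, the coefficients converge to those of
\[
\dot u=v,\qquad \dot v=-\lambda v-\tfrac\lambda2uw,\qquad \dot w=\tfrac\alpha2u^2-\alpha w-\tfrac{2\alpha}\lambda .
\]
This is \eqref{eq:SM} in the coordinates $\xi=(su,\,sv,\,1+\lambda w/2)$, where $s=\sqrt{\alpha\lambda}/2$. Positivity on compact sets holds because $(X,Y,Z)\to(1,1,1)$.

For \eqref{eq:eight}, take instead
\[
d=\Bigl(\eps^2,\,\frac\alpha2,\,\frac\lambda4\Bigr),\qquad \varphi=(\eps^{-4},\,\eps^{-4},\,2,\,1-c\eps^2,\,2,\,2,\,1,\,2).
\]
The equations for $Y$ and $Z$ are exactly as before, while $\dot X$ acquires the extra term $-\eps^2(1-c\eps^2)X^2$. This adds $-\eps(1-c\eps^2)X^2$ to $\dot u$, so the limit is unchanged.

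The final claim follows from Theorem~\ref{thm:known}(b) and Lemma~\ref{lem:transfer}(b).
\end{proof}

\subsection{Five reactions}

Let $\mathcal N_5$ be the class of quadratic networks
\[
\X+\Y\to\0\qquad \Y\to\0\qquad \X+\Z\to2\X+\Y\qquad 2\X\to2\X+C_1\qquad \0\to C_2,
\]
where $C_1$ and $C_2$ are arbitrary nonzero complexes.

\begin{theorem}\label{thm:five}
For all rational $\alpha,\lambda$ with $0<\alpha<\lambda$, system \eqref{eq:SM} is a limit of $\mathcal N_5$. Some network in $\mathcal N_5$ has a Lorenz attractor in $\R^3_+$, and three positive nondegenerate equilibria, for all rate constants in a nonempty open set.
\end{theorem}
\begin{proof}
Let $n=\lambda-\alpha$ and $c=n+1/\alpha$. For rational $\eps>0$, put $K=\eps^{-2}$ and $\delta=2c\eps^2$, and define
\[
P=\tfrac12\bigl(2K-n,\;2K-n+\alpha,\;K\bigr),\qquad Q=\tfrac12\bigl(n,\;n+\alpha(3-\delta),\;K(1-\delta)\bigr).
\]
For small $\eps$ these vectors have positive rational entries. Choose a positive integer $N$ such that $NP$ and $NQ$ have integer entries, and let $C_1$ and $C_2$ be the complexes with coefficient vectors $NP$ and $NQ$. With rate constants $K,\alpha,\alpha,1/N,1/N$, in the order of the reactions above, the mass-action system is
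\[
(\dot x,\dot y,\dot z)=Kxy\,(-1,-1,0)+\alpha y\,(0,-1,0)+\alpha xz\,(1,1,-1)+x^2P+Q .
\]
In the variables $(X,Y,Z)=(x,\,y,\,\alpha z/K)$ it reads
\begin{align*}
\dot X&=KX(X-Y+Z)+\tfrac n2(1-X^2),\\
\dot Y&=\dot X+\tfrac\alpha2(X^2-2Y+3-\delta),\\
\dot Z&=\tfrac\alpha2(X^2-2XZ+1-\delta).
\end{align*}
Put $a=X-1$, $r=Y-X-1$ and $p=X-Y+Z$. We have the identities
\[
X^2-2Y+3=a^2-2r,\qquad Y-1-XZ=-(ar+Xp).
\]
Since $\dot r=\dot Y-\dot X$ and $\dot p=\dot Z-\dot r=\alpha(Y-1-XZ)$, it follows that
\[
\dot a=KXp-na-\tfrac n2a^2,\qquad \dot p=-\alpha(ar+Xp),\qquad \dot r=\tfrac\alpha2(a^2-2r-\delta).
\]
Now substitute $a=\eps u$, $p=\eps^3v$ and $r=\eps^2w$, that is,
\[
X=1+\eps u,\qquad Y=2+\eps u+\eps^2w,\qquad Z=1+\eps^2w+\eps^3v .
\]
These are positive on any given compact set of $(u,v,w)$ once $\eps$ is small. We obtain
\[
\dot u=Xv-nu-\tfrac n2\eps u^2,\qquad \dot v=-\alpha uw-\alpha Xv,\qquad \dot w=\tfrac\alpha2u^2-\alpha(w+c).
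\]
In the limit $\eps\to0$, the first two equations give
\[
\dot u=v-nu,\qquad \frac{\mathrm d}{\mathrm dt}(v-nu)=-\lambda(v-nu)-\alpha(w+n)u .
\]
With $s=\alpha/\sqrt2$, set
\[
\xi_1=su,\qquad \xi_2=s(v-nu),\qquad \xi_3=\alpha(w+c)=1+\alpha(w+n).
\]
Then $\dot\xi_1=\xi_2$, $\dot\xi_2=-\lambda\xi_2+(1-\xi_3)\xi_1$ and $\dot\xi_3=\xi_1^2-\alpha\xi_3$, which is \eqref{eq:SM}. The second claim follows from Theorem~\ref{thm:known}(b) and Lemma~\ref{lem:transfer}(b).
\end{proof}

\subsection{Four reactions}

The lower bound rests on a result of Banaji, Boros and Hofbauer \cite[Section 2.6]{bbh}: if a network with $n$ species has rank $n$ and at most $n+1$ distinct reactant complexes, then, for each choice of rate constants, it has at most one positive nondegenerate equilibrium.

\begin{theorem}\label{thm:four}
Let $\mathcal N$ be the class of all three-species networks with at most four reactions, of any molecularity. Neither \eqref{eq:lorenz} with $\sigma,\beta>0$ and $\rho>1$, nor \eqref{eq:SM} with $\alpha>0$, is a limit of $\mathcal N$.
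\end{theorem}
\begin{proof}
Otherwise, by Lemma~\ref{lem:transfer}(a), some network in $\mathcal N$ would have three positive nondegenerate equilibria. The columns of its Jacobian matrix lie in the image of $\Gamma$, so this network would have rank three. As it has at most four reactant complexes, this contradicts the result just quoted.
\end{proof}

This argument and Theorem~\ref{thm:five} give the following.

\begin{corollary}\label{cor:five}
Among three-species mass-action networks which admit a Lorenz attractor in $\R^3_+$ together with three positive nondegenerate equilibria, the least possible number of reactions is five. It is attained by a quadratic network.
\end{corollary}

\begin{remark}
We add two comments on the scope of these results.
\begin{enumerate}[(a)]
\item Only one of the three equilibria of \eqref{eq:lorenz} or \eqref{eq:SM} belongs to the attractor; the other two sit in the holes of its wings. Corollary~\ref{cor:five} does not exclude a four-reaction network having a Lorenz attractor but only one positive nondegenerate equilibrium.
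\item In each of our limits the three equilibria merge in the scaled concentrations, as at a cusp. A network with three species, five reactions and rank three cannot unfold a cusp bifurcation by its rate constants \cite[Section 6]{bbh}. This is consistent with the fact that we vary the stoichiometry in Theorem~\ref{thm:five}, whereas a fixed network with six reactions suffices.
\end{enumerate}
\end{remark}

\section{Conclusions}\label{sec:conclusions}

The Lorenz attractor occurs in the smallest setting in which a mass-action system can be chaotic at all, namely three species and bimolecular reactions, and it occurs there for an open set of rate constants. The Lorenz equations themselves are not affinely equivalent to any mass-action system, but one network with nine reactions approximates them to any accuracy. If product complexes are unrestricted, five quadratic reactions are enough for a Lorenz attractor, and five are needed to obtain its three equilibria as well.

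Our results are existence statements. The rate constants are widely separated, the attractor is small relative to the concentrations, and we give no explicit admissible value of $\eps$. Finding one would require a quantitative form of the robustness in Theorem~\ref{thm:known}.

Some questions of minimality also remain. The least number of reactions in a \emph{bimolecular} three-species network with a Lorenz attractor and three positive nondegenerate equilibria lies between five and eight. The least number needed to approximate the classical Lorenz equations lies between five and nine. We do not know either number, nor whether some four-reaction network has a Lorenz attractor with a single positive equilibrium.

\begin{thebibliography}{99}\small

\bibitem{abs} V.~S. Afraimovich, V.~V. Bykov, and L.~P. Shilnikov. On attracting structurally unstable limit sets of Lorenz attractor type. \emph{Trudy Moskov. Mat. Obshch.}, 44:150--212, 1982.

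\bibitem{araujo:melbourne} V.~Ara\'ujo and I.~Melbourne. Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor. \emph{Ann. Henri Poincar\'e}, 17:2975--3004, 2016.

\bibitem{act} A.~Arneodo, P.~Coullet, and C.~Tresser. Occurrence of strange attractors in three-dimensional Volterra equations. \emph{Phys. Lett. A}, 79:259--263, 1980.

\bibitem{bbh} M.~Banaji, B.~Boros, and J.~Hofbauer. Bifurcations in planar, quadratic mass-action networks with few reactions and low molecularity. \emph{Nonlinear Dyn.}, 112, 2024. arXiv:2406.13451.

\bibitem{ctz} M.~J. Capi\'nski, D.~Turaev, and P.~Zgliczy\'nski. Computer assisted proof of the existence of the Lorenz attractor in the Shimizu--Morioka system. \emph{Nonlinearity}, 31:5410--5440, 2018.

\bibitem{gw} J.~Guckenheimer and R.~F. Williams. Structural stability of Lorenz attractors. \emph{Publ. Math. IH\'ES}, 50:59--72, 1979.

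\bibitem{hst} A.~Halmschlager, L.~Szenthe, and J.~T\'oth. Invariants of kinetic differential equations. \emph{Electron. J. Qual. Theory Differ. Equ.}, Proc. 7th Coll. QTDE, No.~14, 1--14, 2004.

\bibitem{hars:toth} V.~H\'ars and J.~T\'oth. On the inverse problem of reaction kinetics. \emph{Colloq. Math. Soc. J\'anos Bolyai}, 30:363--379, 1981.

\bibitem{lorenz} E.~N. Lorenz. Deterministic nonperiodic flow. \emph{J. Atmos. Sci.}, 20:130--141, 1963.

\bibitem{plesa:mapping} T.~Plesa. Mapping dynamical systems into chemical reactions. arXiv:2406.03473, 2024.

\bibitem{plesa:chaos} T.~Plesa. Chemical systems with chaos. arXiv:2511.15554, 2025.

\bibitem{plesa:sprott} T.~Plesa and J.~C. Sprott. Simple chemical systems with chaos. arXiv:2601.02787, 2026.

\bibitem{poland} D.~Poland. Cooperative catalysis and chemical chaos: a chemical model for the Lorenz equations. \emph{Physica D}, 65:86--99, 1993.

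\bibitem{samardzija} N.~Samardzija, L.~D. Greller, and E.~Wasserman. Nonlinear chemical kinetic schemes derived from mechanical and electrical dynamical systems. \emph{J. Chem. Phys.}, 90:2296--2304, 1989.

\bibitem{sst} A.~L. Shilnikov, L.~P. Shilnikov, and D.~V. Turaev. Normal forms and Lorenz attractors. \emph{Internat. J. Bifur. Chaos}, 3:1123--1139, 1993.

\bibitem{shimizu:morioka} T.~Shimizu and N.~Morioka. On the bifurcation of a symmetric limit cycle to an asymmetric one in a simple model. \emph{Phys. Lett. A}, 76:201--204, 1980.

\bibitem{susits:toth} M.~Susits and J.~T\'oth. Rigorously proven chaos in chemical kinetics. arXiv:2402.18523, 2024.

\bibitem{toth:hars} J.~T\'oth and V.~H\'ars. Orthogonal transforms of the Lorenz- and R\"ossler-equations. \emph{Physica D}, 19:135--144, 1986.

\bibitem{tucker} W.~Tucker. A rigorous ODE solver and Smale's 14th problem. \emph{Found. Comput. Math.}, 2:53--117, 2002.

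\bibitem{wilhelm} T.~Wilhelm. Chemical systems consisting only of elementary steps -- a paradigma for nonlinear behavior. \emph{J. Math. Chem.}, 27:71--88, 2000.

\bibitem{willamowski:rossler} K.-D. Willamowski and O.~E. R\"ossler. Irregular oscillations in a realistic abstract quadratic mass action system. \emph{Z. Naturforsch. A}, 35:317--318, 1980.

\end{thebibliography}

\end{document}
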